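\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\hErr}{\widehat{\operatorname{Err}}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Gc}{\mathcal{G}}

\title{The Sample Complexity of Weight Decay\\ with Application to Learning Parities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
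A function of $d$ variables that is approximated by a ReLU network of norm $B$ can be learned with weight decay from $O(dB^2)$ samples. This classical guarantee holds uniformly over a norm ball, so it could be loose for the network that weight decay actually selects on a given target. Parity is a basic test case. Ardeshir, Hsu and Sanford showed that the minimum-norm two-layer network needs roughly $d^2$ samples and that $O(d^3)$ suffice, and they left the gap open.

We show that the classical guarantee is tight for every target. For inputs uniform on the cube or the sphere, and any polynomial sample size, weight decay needs $\Omega(dB^2)$ samples to reach a given squared error, where $B$ is the least norm at which that error is attainable. The constant does not depend on the depth. We then specialize to parities and find that a parity of $k$ out of $d$ bits has sample complexity $\Theta(k^2d)$ at every fixed depth. The answer for the full parity is therefore $\Theta(d^3)$, and neither added depth nor any combination of $\ell_p$ weight penalties, $1\le p\le 2$, improves it. The proof carries the dual certificate argument of Oymak, Jalali, Fazel, Eldar and Hassibi from compressed sensing over to networks. Along the way we determine, up to a constant, the norm needed to memorize arbitrary labels exactly.
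\end{abstract}

\section{Introduction}\label{sec:intro}

The generalization of large neural networks is commonly explained by the size of their weights rather than their number \cite{Bartlett,NTS,Bach,GRS}. For inputs of length $\sqrt d$, ReLU networks of fixed depth whose layers have Frobenius norms with product at most $B$ have Rademacher complexity $O(B\sqrt{d/n})$ on $n$ samples, whatever their width. Weight decay controls this product. Hence $O(dB^2)$ samples are enough for it to learn a target of norm $B$.

It is much less clear whether that many samples are needed. Minimax lower bounds \cite{KB} exhibit a hard target somewhere in the ball, and say nothing about a particular one. Uniform convergence can also be far from the behavior of the trained network \cite{NK}. A target usually has structure that its norm does not reflect, and one may hope that the minimum-norm solution benefits from it.

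An example is the parity $\chi(x)=x_1\cdots x_d$ on $\{\pm1\}^d$. It depends on the single direction $\sum_ix_i$, and it belongs to a class that can be identified from $O(d)$ samples. Ardeshir, Hsu and Sanford \cite{AHS} proved that its two-layer norm is of order $d$. They showed that minimum-norm interpolation learns it from $O(d^3)$ samples, and fails below $d^2$ samples up to a logarithmic factor. The $d^2$ bound is still the one quoted in recent work \cite{Census}. The question is where in this range weight decay starts to learn.

We prove that it starts at $d^3$, and that this is an instance of a general law: \emph{weight decay gains nothing from the target beyond what its norm predicts}. Table~\ref{tab:summary} summarizes the results.

Our approach comes from the work of Oymak, Jalali, Fazel, Eldar and Hassibi on simultaneously structured signals \cite{OJFEH}; see also \cite{MHWG}. They observed that a norm minimization program can return a signal only if the measurements generate a dual certificate that is strongly aligned with that signal. The conditioning of the measurements limits the size of the certificate, and hence the alignment. The same obstruction works for many norms at once, so that combining norms does not help. We apply this reasoning with training points in the role of measurements and neurons in the role of atoms. The main new work is to bound the size of a certificate in this nonlinear setting.

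\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
Quantity & Previously known & This paper\\ \hline
Norm sufficient to fit $n$ labels & $\tilde O(\sqrt{n/d})$, approximate fit \cite{BELM} & $O(\sqrt{n/d})$, exact fit\\ \hline
Samples, target of norm $B$ & $O_L(dB^2)$ & $\Omega(dB^2)$, every target\\ \hline
Samples, full parity, depth $2$ & $\tilde\Omega(d^2)$ and $O(d^3)$ \cite{AHS} & $\Theta(d^3)$\\ \hline
Samples, $k$-parity, depth $L$ & $O_L(k^2d)$ & $\Omega(k^2d)$, all depths
\end{tabular}
\caption{Weight decay with inputs uniform on $\{\pm1\}^d$. Our results in the first two rows are for $n$ polynomial in $d$. Error is measured in squared loss.}
\label{tab:summary}
\end{table}

\subsection{Contributions}

\paragraph{A lower bound for every target.}
We give a deterministic condition under which weight decay fails, and verify it for random samples. The main result can be sketched as follows.
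\begin{quote}\emph{Let $B$ be the least norm of a network that attains error $\varepsilon$ on the target. With fewer than $c\,dB^2$ samples, weight decay has error larger than $\varepsilon$ with high probability, however its strength is tuned.}\end{quote}
The standard upper bound matches this up to a constant factor and an arbitrarily small constant added to the error.

\paragraph{Exact memorization at the optimal norm.}
Any bounded labels on $n$ typical points can be interpolated by a two-layer network of norm $O(\sqrt{n/d})$. There is no logarithmic factor, and the order cannot be improved.

\paragraph{Parities: closing the gap at all depths.}
The norm of a network of any depth dominates the $L^1$ norm of its Laplacian on the cube. It follows that a $k$-parity has norm between $k$ and $3k$ at every depth, and that its sample complexity is $\Theta(k^2d)$ at every fixed depth.

\paragraph{Combining penalties.}
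For two-layer networks, we show that no monotone combination of $\ell_p$ weight penalties, $1\le p\le2$, gets below the smallest of the individual lower bounds. For the full parity all of these bounds are of order $d^3$.

\subsection{Applications and earlier work}

\paragraph{Minimum-norm interpolation.}
For two layers, weight decay is a convex problem over infinitely many neurons \cite{Bach,OWSS}, and it can be far more sample efficient than the corresponding kernel method \cite{WLLM}. The lower bound of \cite{AHS} exhibits an interpolating network that is cheaper than any good approximation of the target. We use the same comparison. Their interpolant has norm $\tilde O(n/d)$, while ours has norm $O(\sqrt{n/d})$. A similar comparison between memorizing and generalizing networks has been proposed as an explanation of the critical dataset size in grokking \cite{Varma}.

\paragraph{Memorization.}
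The closest technical work is that of Bubeck, Eldan, Lee and Mikulincer \cite{BELM}. They fit well-dispersed data approximately with total weight $\tilde O(\sqrt{n/d})$ in our scaling, and show that this order is necessary. We borrow their idea of perturbing a random neuron in a direction built from the labels and a high-degree polynomial. They remove the nonlinear effects of the perturbation by a complex recombination of polynomial neurons, at a logarithmic cost. We cancel these effects by a sign symmetry, and duality then makes the fit exact.

\paragraph{The role of depth.}
Parkinson, Ongie, Willett, Shamir and Srebro \cite{POWSS} separated depths two and three in sample complexity. They also showed that depth three is at most polynomially worse than depth two. In our model, where biases are not penalized, added depth costs at most a constant factor (Corollary~\ref{cor:depth}).

\subsection{Outline of the paper}
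Section~\ref{sec:setup} fixes the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:ens} bounds certificates for spread and for random samples. Section~\ref{sec:upper} gives the upper bounds. The general theorems are proved in Section~\ref{sec:general} and the results on parities in Section~\ref{sec:parity}. Section~\ref{sec:disc} lists limitations and open questions.

\section{Problem Setup}\label{sec:setup}

We write $\|\cdot\|$ for the Euclidean norm, $t_+=\max(t,0)$, and $\clip(t)=\max(-1,\min(1,t))$. The data $(x_1,y_1),\dots,(x_n,y_n)$ are independent copies of a pair $(x,y)$ with $x\in\R^d$, $\|x\|=\sqrt d$ and $|y|\le1$. We call $x$ \emph{subgaussian} if $\E e^{\ip wx}\le e^{\|w\|^2/2}$ for all $w$. The uniform distributions on $\{\pm1\}^d$ and on the sphere of radius $\sqrt d$ have this property. The error of a function $f$ is
\[
\Err(f)=\E(\clip f(x)-y)^2,
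\]
and $\hErr(f)$ is the corresponding average over the sample. Clipping can only reduce the squared error, so lower bounds on $\Err$ also hold without it.

A network $\theta$ of depth $L$ has weight matrices $W_1,\dots,W_L$ and biases $b_1,\dots,b_L$. It computes the scalar function
\[
f_\theta(x)=W_L\big(\cdots(W_2(W_1x+b_1)_++b_2)_+\cdots\big)_++b_L .
\]
Widths are unrestricted and biases are not penalized. We take $L\ge2$, except that affine functions serve as depth one in inductions. The \emph{weight decay penalty} and the \emph{norm} of $\theta$ are
\[
\Omega(\theta)=\sum_{\ell=1}^L\|W_\ell\|_F^2,\qquad R(\theta)=\prod_{\ell=1}^L\|W_\ell\|_F .
\]
We use three elementary facts, each a consequence of the homogeneity of $t_+$ or of $t_+=t$ for $t\ge0$.
\begin{enumerate}
\item[(F1)] $R(\theta)\le(\Omega(\theta)/L)^{L/2}$. Equality can be achieved by rescaling the layers, without changing $f_\theta$ or $R(\theta)$.
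\item[(F2)] A two-layer network $b+\sum_ja_j(\ip{w_j}x+b_j)_+$ can be rescaled unit by unit so that its norm is $\sum_j|a_j|\|w_j\|$.
\item[(F3)] The depth can be increased without changing the norm or the values on the ball $\|x\|\le\sqrt d$. To do so, add a constant that makes the output positive on the ball, pass it through one unit of weight $1$, and subtract the constant.
\end{enumerate}
Let $R_L(f)$ be the infimum of $R(\theta)$ over depth-$L$ networks that agree with $f$ on the support of $x$. The \emph{approximation profile} of the target is the nonincreasing function
\[
\Ec_L(B)=\inf\{\Err(f_\theta):\ \theta\text{ has depth }L,\ R(\theta)\le B\}.
\]

The sample enters our lower bounds through one number.

\begin{definition}[Conditioning]\label{def:sigma}
For $z\in\R^n$ let
\[
h(z)=\sup_{\|w\|\le1}\Big|\sum_{i=1}^nz_i\ip w{x_i}_+\Big|,\qquad\text{and set}\qquad \sigma=\inf_{z\ne0}\frac{h(z)}{\|z\|_1}.
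\]
\end{definition}

A vector with $h(z)\le1$ is a dual certificate for the minimum-norm two-layer problem without biases. Thus $1/\sigma$ is the largest $\ell_1$ norm that a certificate can have. In \cite{OJFEH} the corresponding role is played by the smallest singular value of the measurement matrix divided by the Lipschitz constant of the norm.

\subsection{Weight decay programs}

We consider three programs over networks of depth $L$:
\begin{align}
&\text{minimize }\ \Omega(\theta)\quad\text{subject to}\quad f_\theta(x_i)=y_i\ \text{ for all }i,\label{P1}\\
&\text{minimize }\ \Omega(\theta)\quad\text{subject to}\quad y_if_\theta(x_i)\ge1\ \text{ for all }i,\label{P2}\\
&\text{minimize }\ \frac1n\sum_i\operatorname{loss}(f_\theta(x_i),y_i)+\lambda\,\Omega(\theta).\label{P3}
\end{align}
In \eqref{P2} the labels are $\pm1$. In \eqref{P3} the parameter $\lambda>0$ may depend on the data, and the loss is any nonnegative function with $\operatorname{loss}(y,y)=0$.

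\begin{definition}[Weight decay solution]\label{def:sol}
A depth-$L$ network $\theta$ is a \emph{weight decay solution} if $R(\theta)\le2R(\theta')$ for every depth-$L$ network $\theta'$ that interpolates the data.
\end{definition}

A minimizer $\theta$ of any of the three programs has $\Omega(\theta)\le\Omega(\theta')$ for every interpolating $\theta'$. By (F1) it is therefore a weight decay solution. The factor $2$ leaves room for near-minimizers, so the question of attainment plays no role.

\section{Main Results: Theorem Statements}\label{sec:main}

We begin with arbitrary targets and then turn to parities. Subscripts on constants show what they depend on.

\subsection{General targets}\label{sub:general}

\begin{theorem}[Deterministic failure]\label{thm:det}
Suppose $\sigma>0$. For all labels in $[-1,1]^n$ there is an interpolating network $\sum_{j=1}^{n+1}a_j\ip{w_j}x_+$ with $\sum_j|a_j|\|w_j\|\le1/\sigma$. Consequently, every weight decay solution $\theta$ of any depth $L$ satisfies
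\[
R(\theta)\le2/\sigma\qquad\text{and}\qquad\Err(f_\theta)\ge\Ec_L(2/\sigma).
\]
\end{theorem}

The profile $\Ec_L$ depends only on the target, and $\sigma$ depends only on the inputs $x_1,\dots,x_n$. The next theorem bounds $\sigma$ for random inputs.

\begin{theorem}[Lower bound for random samples]\label{thm:lower}
Let $K$ be a positive integer, let $x$ be subgaussian, and suppose $d\ge d_K$ and $n\le d^K$. With probability at least $1-e^{-\sqrt d/4}$ we have $\sigma\ge c_K\sqrt{d/n}$. On this event, every weight decay solution of every depth $L$ satisfies
\[
R(\theta)\le C_K\sqrt{n/d}\qquad\text{and}\qquad\Err(f_\theta)\ge\Ec_L\big(C_K\sqrt{n/d}\,\big).
\]
\end{theorem}

The following converse is a standard consequence of Rademacher bounds. We prove it for completeness, because our biases are not penalized.

\begin{theorem}[Matching upper bound]\label{thm:upper}
Let $B>0$, $0<\delta\le1$ and $\lambda=\delta/(LB^{2/L})$. Suppose $n\ge C_{L,\delta}(dB^2+1)$. With probability at least $0.99$, every depth-$L$ network that comes within $\delta$ of the infimum of $\hErr(f_\theta)+\lambda\Omega(\theta)$ has $\Err(f_\theta)\le\Ec_L(B)+4\delta$.
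\end{theorem}

\begin{corollary}[Sample complexity]\label{cor:sc}
Let $x$ be subgaussian, $d\ge d_K$, and suppose $B(\varepsilon)=\inf\{B:\Ec_L(B)\le\varepsilon\}$ is finite.
\begin{itemize}
\item If $n\le d^K$ and $n<c_K\,dB(\varepsilon)^2$, then with probability at least $1-e^{-\sqrt d/4}$ every depth-$L$ weight decay solution has error larger than $\varepsilon$.
\item If $n\ge C_{L,\delta}(dB(\varepsilon)^2+1)$, then \eqref{P3} with the clipped squared loss and a suitable $\lambda$ has error at most $\varepsilon+\delta$, with probability at least $0.99$.
\end{itemize}
\end{corollary}

\begin{corollary}[Added depth costs a constant factor]\label{cor:depth}
In the setting of Theorem~\ref{thm:lower}, suppose that with probability at least $1/2$ some depth-$L$ weight decay solution has error at most $\varepsilon$. Then for every $L'\ge L$, suitably tuned weight decay at depth $L'$ reaches error $\varepsilon+\delta$ from $C_{K,L',\delta}\,n$ samples, with probability at least $0.99$.
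\end{corollary}

\subsection{Parities}\label{sub:parity}

In this subsection $x$ is uniform on $\{\pm1\}^d$, the dimension exceeds an absolute constant, and $C$ denotes an absolute constant. We write $\chi_S(x)=\prod_{i\in S}x_i$ and $\hat f(S)=\E f(x)\chi_S(x)$.

\begin{theorem}[Performance of weight decay on parities]\label{thm:parity}
Let $y=\chi_S(x)$ with $|S|=k\ge2$.
\begin{itemize}
\item[(a)] For every $L\ge2$ we have $k\le R_L(\chi_S)\le3k$.
\item[(b)] With probability at least $1-e^{-\sqrt d/4}$, every weight decay solution of every depth satisfies
\[
\Err(f_\theta)\ge1-C\sqrt{\frac n{k^2d}}\qquad\text{and}\qquad
\Pro\big(yf_\theta(x)\ge\gamma\big)\le\frac12+\frac C\gamma\sqrt{\frac n{k^2d}}\quad\text{for all }0<\gamma\le1 .
\]
\item[(c)] With probability at least $1-e^{-d}$, every depth-$L$ weight decay solution with $\hErr(f_\theta)=0$ satisfies $\Err(f_\theta)\le2^{L+8}\sqrt{k^2d/n}$.
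\end{itemize}
\end{theorem}

The zero function has error $1$. So for $n\ll k^2d$, weight decay does essentially no better than predicting zero, while for $n\gg k^2d$ the solutions of \eqref{P1} and \eqref{P2} have vanishing error at any fixed depth.

The model of \cite{AHS} differs slightly from ours. It allows functions
\begin{equation}\label{eq:AHS}
f(x)=\int(\ip wx+b)_+\,d\nu(w,b)+\ip vx+c,
\end{equation}
where $\nu$ is a signed measure on unit vectors $w$ and biases $|b|\le\sqrt d$. Only the total mass $|\nu|$ is penalized. The conclusion is unchanged.

\begin{corollary}[The gap of \cite{AHS}]\label{cor:AHS}
Let $y=\chi_S(x)$ with $|S|=k\ge2$. With probability $1-o(1)$ as $d\to\infty$, every interpolant \eqref{eq:AHS} of minimum mass satisfies $\E(f(x)-y)^2\ge1-C\sqrt{n/(k^2d)}$. If $n\ge Cd$, the same bound holds for $\Err(f)$.
\end{corollary}

For $k=d$ this matches the $O(d^3)$ upper bound of \cite{AHS}. The obstruction applies to any target with substantial weight at high degree.

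\begin{corollary}[Sensitive targets]\label{cor:sens}
Let $y=f_*(x)$ and $n\le d^3$. With probability at least $1-e^{-\sqrt d/4}$, every weight decay solution of every depth satisfies, for all $k\ge1$,
\[
\Err(f_\theta)^{1/2}\ge\Big(\sum_{|S|\ge k}\hat f_*(S)^2\Big)^{1/2}-C\Big(\frac n{k^2d}\Big)^{1/4}.
\]
\end{corollary}

Finally, one might add penalties that favor sparse weights. For a two-layer network and $1\le p\le2$, let $R^{(p)}(\theta)=\sum_j|a_j|\|w_j\|_p$. The next result is the counterpart for networks of the main conclusion of \cite{OJFEH}.

\begin{theorem}[Combined penalties]\label{thm:comb}
Let $y=\chi_S(x)$ with $|S|=k\ge2$, and let $p_1,\dots,p_r\in[1,2]$. Let $F:\R_+^r\to\R$ satisfy $F(s)<F(t)$ whenever $s_i<t_i$ for all $i$. Replace $\Omega$ by $F(R^{(p_1)},\dots,R^{(p_r)})$ in any of \eqref{P1}--\eqref{P3}, with $L=2$. With probability at least $1-e^{-\sqrt d/4}$, every minimizer satisfies
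\[
\E(f_\theta(x)-y)^2\ge1-C\sqrt{n/n_{\min}},\qquad n_{\min}=\min_{1\le i\le r}k^{1+2/p_i}d^{\,2-2/p_i}.
\]
In particular $n_{\min}\ge k^3$ always, and $n_{\min}=d^3$ for the full parity.
\end{theorem}

\section{Sampling ensembles}\label{sec:ens}

This section bounds $\sigma$ from below. Put
\[
u_i=x_i/\sqrt d,\qquad\rho_{ij}=\ip{u_i}{u_j},\qquad\mu=d^{-1/4},\qquad D=\min(n,d),\qquad\alpha=\sqrt{D/n}\le1 .
\]

\begin{definition}[Spread sample]
The sample is \emph{spread} if $|\rho_{ij}|\le\mu$ for all $i\ne j$, and $\sum_{j\ne i}\rho_{ij}^2\le4/\alpha^2$ for all $i$.
\end{definition}

\subsection{Spread samples}

A Euclidean argument would bound $h(z)$ by a root mean square over a random unit vector $w$. This gives at best the order $\|z\|_2$, hence $\sigma\gtrsim1/\sqrt n$, and leads back to $d^2$ samples for parity. To gain the missing factor $\sqrt d$ we let the neuron depend on $z$.

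\begin{proposition}\label{prop:key}
If the sample is spread, $n\le d^K$ and $d\ge d_K$, then $\sigma\ge c_K\sqrt{d/n}$.
\end{proposition}

\begin{proof}
Throughout the proof, $C$ and the constants in $O(\cdot)$ depend only on $K$. Let $q=8K+1$. Since $n^2\le\mu^{-8K}$ and $\alpha\ge1/n$,
\begin{equation}\label{eq:q}
n^2\mu^q\le\mu\qquad\text{and}\qquad\mu^{q/2}\le\mu^{1/2}\alpha .
\end{equation}
Fix $z\in\R^n$, and choose $s\in\{\pm1\}^n$ with $s_iz_i=|z_i|$.

\medskip\noindent\emph{Step 1: a random neuron.}
Let $g_0,\dots,g_q$ be independent standard Gaussian vectors in the span of $u_1,\dots,u_n$, which has dimension at most $D$. Let $\zeta_1,\dots,\zeta_q$ be independent uniform signs, and let $\zeta=\zeta_1\cdots\zeta_q$. For a constant $0<\tau\le1$ to be chosen, define
\[
v=\alpha\sum_{j=1}^ns_j\Big(\prod_{\ell=1}^q\ip{g_\ell}{u_j}\Big)u_j,\qquad
w=g_0+\sum_{\ell=1}^q\zeta_\ell g_\ell+\tau v .
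\]
By \eqref{eq:q},
\[
\E\|v\|^2=\alpha^2\sum_{j,j'}s_js_{j'}\rho_{jj'}^{q+1}\le\alpha^2(n+1)\le2D ,
\]
and therefore $\E\|w\|\le C\sqrt D$. We will find $c>0$, depending only on $K$, such that
\begin{equation}\label{eq:claim}
s_i\E\big[\zeta\ip w{u_i}_+\big]\ge c\,\alpha\qquad\text{for every }i .
\end{equation}
This is enough. Multiplying by $|z_i|$, summing, and using homogeneity gives
\[
c\,\alpha\|z\|_1\le\E\Big[\zeta\sum_iz_i\ip w{u_i}_+\Big]\le\frac{h(z)}{\sqrt d}\,\E\|w\|\le C\sqrt{\frac Dd}\;h(z),
\]
and $\alpha/\sqrt D=1/\sqrt n$.

\medskip\noindent\emph{Step 2: decomposition at one sample point.}
Fix $i$. For $1\le\ell\le q$ put $\xi_\ell=\ip{g_\ell}{u_i}$ and $\eta_{\ell j}=\ip{g_\ell}{u_j-\rho_{ij}u_i}$. The $\xi_\ell$ are independent standard normal variables, and they are independent of all the $\eta_{\ell j}$. Moreover
\[
\ip{g_\ell}{u_j}=\rho_{ij}\xi_\ell+\eta_{\ell j},\qquad\eta_{\ell i}=0,\qquad\E\eta_{\ell j}\eta_{\ell j'}=\rho_{jj'}-\rho_{ij}\rho_{ij'} .
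\]
Write $[q]=\{1,\dots,q\}$ and $\xi_T=\prod_{\ell\in T}\xi_\ell$. Expanding the product in $v$, we get
\[
\ip v{u_i}=\sum_{T\subseteq[q]}\xi_TN_T,\qquad N_T=\alpha\sum_js_j\rho_{ij}^{|T|+1}\prod_{\ell\notin T}\eta_{\ell j}.
\]
The top coefficient is deterministic, and by \eqref{eq:q} it satisfies
\begin{equation}\label{eq:top}
|N_{[q]}-\alpha s_i|\le\alpha n\mu^{q+1}\le\alpha\mu .
\end{equation}
For $T\ne[q]$ the term $j=i$ vanishes. Separating $j=j'$ from $j\ne j'$,
\begin{align*}
\E N_T^2&=\alpha^2\sum_{j,j'\ne i}s_js_{j'}(\rho_{ij}\rho_{ij'})^{|T|+1}(\rho_{jj'}-\rho_{ij}\rho_{ij'})^{q-|T|}\\
&\le\alpha^2\mu^{2|T|}\sum_{j\ne i}\rho_{ij}^2+n^2\mu^{2|T|}(2\mu)^{q-|T|}\ \le\ (4+2^q)\mu^{|T|}.
\end{align*}
A polynomial $N$ of degree at most $q$ in Gaussian variables satisfies $\|N\|_{L^m}\le(m-1)^{q/2}\|N\|_{L^2}$ for $m\ge2$ \cite[Chapter~5]{Janson}. Hence
\begin{equation}\label{eq:moments}
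\|N_T\|_{L^q}\le C\mu^{|T|/2}\qquad\text{for all }T\ne[q].
\end{equation}
Let $\Delta=\sum_{\emptyset\ne T\ne[q]}\xi_TN_T$ and $t_0=\tau(N_\emptyset+\Delta)$. Then
\begin{equation}\label{eq:split}
\tau\ip v{u_i}=t_0+\tau\xi_{[q]}N_{[q]},\qquad\|\Delta\|_{L^q}\le C\mu^{1/2},\qquad\|t_0\|_{L^2}\le C\tau .
\end{equation}

\medskip\noindent\emph{Step 3: smoothing.}
Let $\Psi(t)=\E(t+G)_+$ with $G$ standard normal. Then $\Psi''$ is the standard normal density, and all derivatives of $\Psi$ of positive order are bounded. Define
\[
H(\xi,t)=\E_{\zeta_1,\dots,\zeta_q}\Big[\zeta\,\Psi\Big(t+\sum_{\ell}\zeta_\ell\xi_\ell\Big)\Big].
\]
This function and all its $t$-derivatives are odd in each $\xi_\ell$. We have $|H|\le|\xi_1|$, and $|\partial_t^mH|\le C$ for $1\le m\le q$. Averaging over $g_0$ and the signs, and then using Taylor's theorem with \eqref{eq:top} and \eqref{eq:split}, we obtain
\begin{equation}\label{eq:taylor}
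\E\big[\zeta\ip w{u_i}_+\big]=\E H\big(\xi,\tau\ip v{u_i}\big)
=\E H(\xi,t_0)+\tau N_{[q]}\E\big[\xi_{[q]}\partial_tH(\xi,t_0)\big]+O(\tau^2\alpha^2).
\end{equation}

\medskip\noindent\emph{Step 4: the first term cancels.}
Expand $H(\xi,\tau N_\emptyset+\tau\Delta)$ in powers of $\tau\Delta$ up to order $q-1$. By \eqref{eq:split}, the remainder has expectation $O(\mu^{q/2})$. What is left is a combination, with bounded coefficients, of $O(1)$ terms
\[
\E\Big[\partial_t^mH(\xi,\tau N_\emptyset)\prod_{j=1}^m\xi_{T_j}N_{T_j}\Big],\qquad0\le m\le q-1,\quad\emptyset\ne T_j\ne[q].
\]
Suppose some $\ell\in[q]$ lies in none of the $T_j$. Then the integrand is odd in $\xi_\ell$, which is symmetric and independent of the other variables, so the term is zero. This covers $m=0$. Otherwise $\sum_j|T_j|\ge q$, and H\"older's inequality with \eqref{eq:moments} bounds the term by $C\mu^{q/2}$. By \eqref{eq:q},
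\begin{equation}\label{eq:first}
|\E H(\xi,t_0)|\le C\mu^{1/2}\alpha .
\end{equation}

\medskip\noindent\emph{Step 5: the second term carries the sign.}
Since $\partial_t^2H$ is bounded, \eqref{eq:split} gives $\E[\xi_{[q]}\partial_tH(\xi,t_0)]=a+O(\tau)$, where
\[
a=\E\big[\xi_{[q]}\partial_tH(\xi,0)\big]=\E\Big[\xi_{[q]}\Psi'\Big(\sum_\ell\xi_\ell\Big)\Big]=\E\Psi^{(q+1)}\Big(\sum_\ell\xi_\ell\Big).
\]
The last equality is Gaussian integration by parts in each $\xi_\ell$. Thus $a$ is the derivative of order $q-1=8K$, at zero, of the $N(0,q+1)$ density:
\[
a=\frac{(q-2)!!}{\sqrt{2\pi}\,(q+1)^{q/2}}>0 .
\]
Substituting this, \eqref{eq:top} and \eqref{eq:first} into \eqref{eq:taylor}, we find
\[
s_i\E\big[\zeta\ip w{u_i}_+\big]\ge\alpha\big(a\tau-C\tau^2-C\mu^{1/2}\big),
\]
with $C$ independent of $\tau$. Choose $\tau=\min(1,a/(4C))$, and then $d_K$ so large that $C\mu^{1/2}\le a\tau/4$. This proves \eqref{eq:claim} with $c=a\tau/2$.
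\end{proof}

\subsection{Subgaussian samples}

\begin{proposition}\label{prop:random}
If $x$ is subgaussian, $n\le d^K$ and $d\ge d_K$, then the sample is spread with probability at least $1-e^{-\sqrt d/4}$.
\end{proposition}

\begin{proof}
Condition on $x_i$. The variables $X_j=\sqrt d\,\rho_{ij}=\ip{u_i}{x_j}$, $j\ne i$, are independent, and $\E e^{tX_j}\le e^{t^2/2}$. Hence $\Pro(|\rho_{ij}|>\mu)\le2e^{-\sqrt d/2}$. Integrating the same bound against $t\sim N(0,1/2)$ gives $\E e^{X_j^2/4}\le\sqrt2$. By Markov's inequality,
\[
\Pro\Big(\sum_{j\ne i}X_j^2>4\max(n,d)\Big)\le2^{n/2}e^{-\max(n,d)}\le e^{-d/2}.
\]
Since $\max(n,d)/d=1/\alpha^2$, the sample fails to be spread with probability at most $n^2e^{-\sqrt d/2}+ne^{-d/2}$. This is at most $e^{-\sqrt d/4}$ for large $d$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

The arguments of this section follow \cite{NTS,GRS}. The first lemma is used again in Section~\ref{sec:parity}.

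\begin{lemma}[Peeling]\label{lem:peel}
A network $\theta$ of depth $\ell+1$ can be written as $f_\theta=b+\sum_ja_j(f_j)_+$, where each $f_j$ is a depth-$\ell$ network of norm $1$ and $\sum_j|a_j|\le R(\theta)$. In particular, $f_\theta$ is $R(\theta)$-Lipschitz.
\end{lemma}

\begin{proof}
The input to the $j$th unit of the last hidden layer is a depth-$\ell$ network. Its norm $r_j$ is the length of the $j$th row of $W_\ell$ times $\prod_{m<\ell}\|W_m\|_F$. Units with $r_j=0$ are constant and can be absorbed in $b$. Divide the others by $r_j$ and set $a_j=(W_{\ell+1})_jr_j$. Cauchy--Schwarz gives $\sum_j|a_j|\le R(\theta)$. The Lipschitz bound follows by induction.
\end{proof}

\begin{lemma}\label{lem:gen}
Let $B,t>0$. With probability at least $1-e^{-t^2}$, every depth-$L$ network with $R(\theta)\le B$ satisfies
\[
\Err(f_\theta)\le\hErr(f_\theta)+\frac{2^{L+5}B\sqrt d+8+3t}{\sqrt n}.
\]
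\end{lemma}

\begin{proof}
Let $\zeta_1,\dots,\zeta_n$ be independent uniform signs. Let $\Gc_\ell$ be the set of functions $f_\theta-f_\theta(0)$ with $\theta$ of depth $\ell$ and $R(\theta)\le1$. Put $M_\ell=\E_\zeta\sup_{g\in\Gc_\ell}|\sum_i\zeta_ig(x_i)|$, so that $M_1\le\sqrt{nd}$.

By Lemma~\ref{lem:peel}, each member of $\Gc_{\ell+1}$ is an absolutely convex combination of functions $(g+b)_+-b_+$ with $g\in\Gc_\ell$. Since $|g(x_i)|\le\sqrt d$, we may assume $|b|\le\sqrt d$. The contraction principle \cite[Theorem~4.12]{LT} says that applying a $1$-Lipschitz map that fixes $0$ at most doubles such an expectation. Therefore
\[
M_{\ell+1}\le2\big(M_\ell+\sqrt{nd}\big)+\sqrt{nd},\qquad\text{and so}\qquad M_L\le2^{L+1}\sqrt{nd}.
\]
A network of norm at most $B$ computes $Bg+b$ with $g\in\Gc_L$. Its clipped values do not change if $b$ is truncated to $|b|\le1+B\sqrt d$. The loss is $4$-Lipschitz in the output. By one-sided contraction \cite[Lemma~5.7]{MRT}, the loss class has Rademacher complexity at most $4(2^{L+2}B\sqrt d+1)/\sqrt n$. For a loss with values in $[0,4]$, the generalization gap is at most twice this complexity plus $4t/\sqrt{2n}$, with probability at least $1-e^{-t^2}$ \cite[Theorem~3.3]{MRT}.
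\end{proof}

\noindent{\bf Remark:} For uniformly random signs as labels, every function has error at least $1$. Lemma~\ref{lem:gen} then shows that interpolating them requires norm $\Omega_L(\sqrt{n/d})$ for large $n$. So the order in Theorem~\ref{thm:lower} is optimal.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $\theta^\circ$ with $R(\theta^\circ)\le B$ and $\Err(f_{\theta^\circ})\le\Ec_L(B)+\delta$. By (F1) we may assume $\lambda\Omega(\theta^\circ)\le\delta$. A network $\theta$ as in the statement satisfies
\[
\hErr(f_\theta)+\lambda\Omega(\theta)\le\hErr(f_{\theta^\circ})+2\delta\le6 .
\]
By (F1) again, $R(\theta)\le(6/\delta)^{L/2}B$. Apply Lemma~\ref{lem:gen} with this radius and $t=3$, and apply Hoeffding's inequality to $\hErr(f_{\theta^\circ})$. With probability at least $1-2e^{-9}$,
\[
\Err(f_\theta)\le\Ec_L(B)+3\delta+\frac{2^{L+5}(6/\delta)^{L/2}B\sqrt d+26}{\sqrt n}.
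\]
The last term is at most $\delta$ if $C_{L,\delta}$ is large enough.
\end{proof}

\section{Proofs for General Targets}\label{sec:general}

\subsection{Proof of Theorem~\ref{thm:det}}

Let $\Kc\subset\R^n$ be the convex hull of the vectors $\pm(\ip w{x_i}_+)_{i\le n}$ with $\|w\|\le1$. It is compact and symmetric, and its support function is $h$. Since $\sigma>0$, the origin is an interior point.

Let $\mathbf y\in[-1,1]^n$ be the vector of labels, which we may assume is nonzero. Let $t>0$ be the least number with $\mathbf y\in t\Kc$. A supporting hyperplane of $\Kc$ at $\mathbf y/t$ provides a dual certificate $z$ with
\[
h(z)=1\qquad\text{and}\qquad\ip z{\mathbf y}=t .
\]
As in \cite{OJFEH}, we play these two properties against each other. The first forces $\|z\|_1\le1/\sigma$. The second then forces $t\le\|z\|_1\|\mathbf y\|_\infty\le1/\sigma$.

By Carath\'eodory's theorem, $\mathbf y/t$ is a convex combination of $n+1$ of the vectors that generate $\Kc$. This gives the interpolating network. By (F2) and (F3), it yields an interpolant of norm at most $1/\sigma$ at every depth. The remaining claims follow from Definition~\ref{def:sol} and the definition of $\Ec_L$.\qed

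\subsection{Proof of Theorem~\ref{thm:lower} and its corollaries}

Theorem~\ref{thm:lower} follows from Propositions~\ref{prop:key} and~\ref{prop:random} together with Theorem~\ref{thm:det}.

For the first part of Corollary~\ref{cor:sc}, take the constant small enough that $C_K\sqrt{n/d}<B(\varepsilon)$. Then $\Ec_L(C_K\sqrt{n/d})>\varepsilon$. For the second part, apply Theorem~\ref{thm:upper} with $B=B(\varepsilon)+d^{-1/2}$ and $\delta/4$ in place of $\delta$.

In Corollary~\ref{cor:depth}, the assumed event and the event of Theorem~\ref{thm:lower} must intersect. Hence $\Ec_L(B)\le\varepsilon$ for $B=C_K\sqrt{n/d}$. By (F3) we have $\Ec_{L'}\le\Ec_L$. Theorem~\ref{thm:upper} at depth $L'$ now applies, and $dB^2+1\le(C_K^2+1)n$.\qed

\section{Proofs for Section~\ref{sub:parity}}\label{sec:parity}

We apply Theorem~\ref{thm:lower} with $K=3$, so all constants are absolute. The lower bounds in Theorems~\ref{thm:parity} and~\ref{thm:comb} and in Corollary~\ref{cor:AHS} are trivial for $n>d^3$ once $C\ge1$. We therefore assume $n\le d^3$ when proving them. We will often use that, for any $f$,
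\begin{equation}\label{eq:bessel}
\E(f-\chi_S)^2\ge(1-\hat f(S))^2\ge1-2\hat f(S).
\end{equation}

\subsection{The norm controls the Laplacian}

Let $x^{(i)}$ be $x$ with its $i$th coordinate flipped, and define
\[
\Lc g(x)=\frac12\sum_{i=1}^d\big(g(x)-g(x^{(i)})\big).
\]
This operator is self-adjoint, and $\Lc\chi_S=|S|\chi_S$. The first claim below is the discrete form of a classical consequence of Kato's inequality \cite{Kato}. Its constant is exactly $1$, which is why our bounds do not deteriorate with depth.

\begin{lemma}\label{lem:kato}
Every $g:\{\pm1\}^d\to\R$ satisfies $\E|\Lc(g_+)|\le\E|\Lc g|$ and $\E|\Lc(\clip g)|\le2\E|\Lc g|$. Every network of any depth satisfies $\E|\Lc f_\theta|\le R(\theta)$.
\end{lemma}

\begin{proof}
For real $s,t$ we have $s_+-t_+\le\mathbf 1_{\{s>0\}}(s-t)$. Summing over the neighbors of $x$ gives $\Lc(g_+)\le\mathbf 1_{\{g>0\}}\Lc g\le(\Lc g)_+$. Both $\Lc(g_+)$ and $\Lc g$ have mean zero, so
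\[
\E|\Lc(g_+)|=2\E\big(\Lc(g_+)\big)_+\le2\E(\Lc g)_+=\E|\Lc g| .
\]
The second claim follows from $\clip g=(g+1)_+-(g-1)_+-1$, because $\Lc$ annihilates constants. For an affine function, $\E|\Lc(\ip wx+b)|=\E|\ip wx|\le\|w\|$. The last claim now follows by induction from Lemma~\ref{lem:peel} and the triangle inequality.
\end{proof}

Since $|S|\hat g(S)=\E[\chi_S\Lc g]$, we have for every $g$ and every nonempty $S$,
\begin{equation}\label{eq:coef}
|\hat g(S)|\le\E|\Lc g|\,/\,|S| .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:parity}}

\paragraph{Proof of (a).}
The lower bound follows from Lemma~\ref{lem:kato}, since $\E|\Lc\chi_S|=k$. For the upper bound we average over sign patterns, as in \cite{AHS}. Take $S=\{1,\dots,k\}$, and choose $b\in\{0,1\}$ so that $k+b$ is even. For uniform signs $\zeta_1,\dots,\zeta_k$,
\[
\E_\zeta\Big[\zeta_1\cdots\zeta_k\Big|b+\sum_{i\le k}\zeta_ix_i\Big|\Big]=\beta\,\chi_S(x),\qquad
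\beta=\E_\zeta\Big[\zeta_1\cdots\zeta_k\Big|b+\sum_{i\le k}\zeta_i\Big|\Big].
\]
Let $t=b+\sum_{i\ge3}\zeta_i$, which is an even integer. Averaging over $\zeta_1$ and $\zeta_2$ gives
\[
\tfrac14\big(|t+2|-2|t|+|t-2|\big)=\mathbf 1_{\{t=0\}}.
\]
The product $\zeta_3\cdots\zeta_k$ is constant on the event $t=0$. Hence
\[
|\beta|=\Pro(t=0)=2^{-(k-2)}\binom{k-2}{\lfloor(k-2)/2\rfloor}\ge\frac1{\sqrt{2k}} .
\]
Each absolute value is a sum of two ReLU units whose weight vectors have length $\sqrt k$. By (F2) and (F3), $R_L(\chi_S)\le2\sqrt k/|\beta|\le3k$.

\paragraph{Proof of (b).}
On the event of Theorem~\ref{thm:lower} we have $R(\theta)\le C\sqrt{n/d}$. Let $g=\clip(f_\theta/\gamma)$. Lemma~\ref{lem:kato} and \eqref{eq:coef} give $\hat g(S)\le2R(\theta)/(\gamma k)$. For $\gamma=1$, the first claim follows from \eqref{eq:bessel}. For the second, take expectations in $\chi_Sg\ge2\cdot\mathbf 1_{\{\chi_Sf_\theta\ge\gamma\}}-1$.

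\paragraph{Proof of (c).}
By part (a) and Definition~\ref{def:sol}, $R(\theta)\le6k$. Apply Lemma~\ref{lem:gen} with $B=6k$ and $t=\sqrt d$.\qed

\subsection{Proofs of Corollaries~\ref{cor:AHS} and~\ref{cor:sens}}

The interpolant of Theorem~\ref{thm:det} has the form \eqref{eq:AHS}. So on the event of Theorem~\ref{thm:lower}, a minimizer has $|\nu|\le C\sqrt{n/d}$. Let $f_0$ be the integral in \eqref{eq:AHS}. Lemma~\ref{lem:kato} gives $\E|\Lc f_0|\le|\nu|$. The affine part is orthogonal to $\chi_S$, so $\hat f(S)\le|\nu|/k$, and \eqref{eq:bessel} proves the first claim.

For the clipped error we must also bound $v$. The vector $(x,1)$ is isotropic and subgaussian. By \cite[Theorem~5.39]{Vershynin}, if $n\ge Cd$ then with probability $1-o(1)$ its empirical second moment matrix has all eigenvalues in $[1/4,4]$. On this event, the empirical standard deviation of $\ip wx$ lies between $\|w\|/2$ and $2\|w\|$ for every $w$. A $1$-Lipschitz map does not increase standard deviations, so that of $f_0$ is at most $2|\nu|$. Since $f$ interpolates labels in $[-1,1]$, we get $\|v\|/2\le1+2|\nu|$. Hence
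\[
\E|\Lc f|\le|\nu|+\|v\|\le5|\nu|+2\le C\sqrt{n/d}.
\]
Lemma~\ref{lem:kato}, \eqref{eq:coef} and \eqref{eq:bessel}, applied to $\clip f$, finish the proof of Corollary~\ref{cor:AHS}.

For Corollary~\ref{cor:sens}, let $g=\clip f_\theta$. Since $|g|\le1$,
\[
k\sum_{|S|\ge k}\hat g(S)^2\le\E[g\,\Lc g]\le\E|\Lc g|\le2R(\theta)\le C\sqrt{n/d}.
\]
Project $g-f_*$ onto degrees at least $k$ and use the triangle inequality.\qed

\subsection{Proof of Theorem~\ref{thm:comb}}

\begin{lemma}\label{lem:LO}
If $|S|=k\ge2$ and $p\ge1$, then $|\E\chi_S(x)(\ip wx+b)_+|\le5\,k^{-1/2-1/p}\|w\|_p$.
\end{lemma}

\begin{proof}
Assume $S=\{1,\dots,k\}$ and $|w_1|\le\dots\le|w_k|$. If $w_1=0$ the expectation vanishes, so suppose $w_1\ne0$. Put $t=b+\sum_{i\ge3}w_ix_i$. The average of $x_1x_2(t+w_1x_1+w_2x_2)_+$ over $x_1,x_2$ is at most $|w_1|$ in absolute value. It is zero unless $|t|<2|w_2|$.

By Erd\H{o}s's form of the Littlewood--Offord lemma \cite{Erdos}, applied to $x_3,\dots,x_k$, the variable $t$ lies in any given open interval of length $2|w_2|$ with probability at most $2^{-(k-2)}\binom{k-2}{\lfloor(k-2)/2\rfloor}\le(k-1)^{-1/2}$. Three such intervals cover $(-2|w_2|,2|w_2|)$. The expectation is therefore at most $3|w_1|/\sqrt{k-1}$ in absolute value, and $|w_1|\le k^{-1/p}\|w\|_p$.
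\end{proof}

Work on the event of Theorem~\ref{thm:lower}, and let $\theta'$ be the interpolant of Theorem~\ref{thm:det}. Since $\|w\|_p\le d^{1/p-1/2}\|w\|$, this one network satisfies
\[
R^{(p)}(\theta')\le C\,d^{1/p-1}\sqrt n\qquad\text{for all }p\in[1,2].
\]
Let $\theta$ be a minimizer. If $R^{(p_i)}(\theta)>R^{(p_i)}(\theta')$ for every $i$, then $\theta'$ is feasible, has zero loss, and has a strictly smaller penalty. This is impossible, so $R^{(p)}(\theta)\le R^{(p)}(\theta')$ for some $p=p_i$. Lemma~\ref{lem:LO} gives
\[
\hat f_\theta(S)\le5k^{-1/2-1/p}R^{(p)}(\theta)\le C\sqrt{\frac n{k^{1+2/p}d^{\,2-2/p}}}\le C\sqrt{n/n_{\min}},
\]
and \eqref{eq:bessel} completes the proof.\qed

\section{Discussion}\label{sec:disc}

We have shown that, at polynomial sample sizes, weight decay starts to learn a target when memorizing the sample becomes as expensive as approximating the target. Memorization costs order $\sqrt{n/d}$, so the norm-based upper bound gives the true sample complexity. Several questions remain.

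\paragraph{Classification without a margin.}
Our lower bounds concern the squared error, as in \cite{AHS}, and classification with a fixed margin. They do not exclude a network whose outputs are very small but have the correct sign. Ruling this out would require information about the solution beyond its norm.

\paragraph{Larger samples and greater depth.}
The constant in Theorem~\ref{thm:lower} depends on the exponent $K$, and we make no claim for superpolynomial $n$. Our lower bounds are uniform in the depth, but our upper bounds are not. It would be interesting to know whether $O(k^2d)$ samples suffice for parities with a constant independent of $L$.

\paragraph{Training dynamics.}
The results apply to networks of nearly minimal norm. Gradient descent may stop at a network of much larger norm, and the lower bounds do not cover that case. In particular, they limit weight decay as an inductive bias and do not limit learning by neural networks in general.

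\end{document}
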